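\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lpi}{\mathcal{L}_\infty^+}
\newcommand{\Lmi}{\mathcal{L}_\infty^-}
\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{LIMITS OF FRACTIONAL EIGENFUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\textsf{Lindgren and Lindqvist showed that the first eigenfunctions $u_p$ of the fractional $p$-Laplacian with kernel $|y-x|^{-\alpha p}$ have subsequences tending to solutions of a limit equation as $p\to\infty$. We prove a converse. For every $0<\alpha\le1$ and in every dimension $n\ge2$ there are domains in which $u_p$ does not converge and \emph{every} normalized positive solution is the limit of a subsequence. For $\alpha<1$ convergence can fail even in a smooth convex domain. For $\alpha=1$ the whole family converges to the maximal solution in every convex domain, and also whenever the High Ridge is a connected manifold of codimension at most four. The number four is sharp.}
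\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\Rn$, $n\geq2$, and let $0<\alpha\le1$. For large $p$ the quotient
\begin{equation}\label{ray}
\frac{E_p(\phi)}{\int_{\Rn}|\phi|^p\,dx},\qquad
E_p(\phi)=\int_{\Rn}\!\int_{\Rn}\frac{|\phi(y)-\phi(x)|^p}{|y-x|^{\alpha p}}\,dx\,dy,
\end{equation}
has a least value $\lambda_p$ among functions vanishing outside $\Omega$. It has exactly one positive minimizer $u_p$ with $\max u_p=1$. We ask which functions occur as limits of $u_p$ when $p\to\infty$.

Put $\delta(x)=\dist(x,\Rn\setminus\Omega)$ and $R=\max\delta$. The set $\Gamma=\{\delta=R\}$ is the High Ridge. Lindgren and Lindqvist \cite[Proposition 20, Theorem 23]{LL14} proved that $\lambda_p^{1/p}\to R^{-\alpha}$ and that a subsequence of $u_p$ converges uniformly to a viscosity solution of
\begin{equation}\label{limeq}
\max\bigl\{\Li u,\ \Lmi u+R^{-\alpha}u\bigr\}=0\quad\text{in }\Omega .
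\end{equation}
Here $\Li=\Lpi+\Lmi$ and
$$
\Lpi u\,(x)=\sup_{y\ne x}\frac{u(y)-u(x)}{|y-x|^\alpha},\qquad
\Lmi u\,(x)=\inf_{y\ne x}\frac{u(y)-u(x)}{|y-x|^\alpha}.
$$
We call the positive solutions that vanish outside $\Omega$ \emph{ground states}, and write $\G(\Omega)$ for the set of those with maximum $1$. By \cite[Theorem 36]{LL14}, each non-empty closed $\Gamma_1\subset\Gamma$ gives a ground state
\begin{equation}\label{LL}
\frac{\delta(x)^\alpha}{\delta(x)^\alpha+\dist(x,\Gamma_1)^\alpha}.
\end{equation}
Three questions were left open there. Are these all the ground states? Does the whole family $u_p$ converge? Is the limit, as the authors expected, the \emph{maximal solution}, which has $\Gamma_1=\Gamma$?

The first question is the easiest. With
$$
U_z(x)=\frac{\delta(x)^\alpha}{\delta(x)^\alpha+|x-z|^\alpha},
$$
the ground states are exactly the envelopes $\max_{z\in\Gamma}g(z)U_z$, where $g$ is positive and continuous (Theorem \ref{repr}). Formula \eqref{LL} misses some of them as soon as $\Gamma$ has two points.

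Our main result says that none of these solutions can be discarded in general. In an arbitrary domain, every $u\in\G(\Omega)$ is the limit of the first eigenfunctions of suitable open sets $\Omega_p\to\Omega$ (Theorem \ref{converse}). More is true: the domain need not move.
\begin{quote}
\emph{For $\alpha<1$, every non-empty compact subset of a smooth submanifold of codimension at least two is the High Ridge of a $C^\infty$ domain $\Omega$ in which each member of $\G(\Omega)$ is the limit of a subsequence of $u_p$.}
\end{quote}
This is Theorem \ref{universal}. For $\alpha=1$ it holds with a $C^1$ domain, if the set is finite or the codimension is at least six. So the second and third questions have negative answers for all $\alpha\in(0,1]$ and all $n\ge2$. For $\alpha<1$ and $n\ge3$, convergence fails even in some smooth convex domains (Theorem \ref{convexbad}).

The exponent $\alpha=1$ has a rigidity that cannot be seen in \eqref{limeq}.
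\begin{quote}
\emph{For $\alpha=1$, the whole family $u_p$ converges to the maximal solution in every convex domain. The same is true in every domain whose High Ridge is the closure of a connected $C^2$ manifold of codimension at most four.}
\end{quote}
These are Theorems \ref{convexgood} and \ref{codim}. No regularity of $\partial\Omega$ is assumed. The second assertion is false in every codimension from five on.

The Dirichlet problem for $\Li$ was solved explicitly by Chambolle, Lindgren and Monneau \cite{CLM12}. Theorem \ref{repr} is a short step from their work and from \cite{LL14}. For the local problem of Juutinen, Lindqvist and Manfredi \cite{JLM99}, non-uniqueness was found by Hynd, Smart and Yu \cite{HSY13}, and the idea of selecting a ground state by perturbing the domain appears there. Da Silva, Rossi and Salort \cite{SRS19} constructed the maximal solution of the local problem and conjectured that it is always the limit. Our counterexamples have relatives in other subjects. One is the sensitivity of ground states in a double well \cite{Sim85}. Another is the divergence of Gibbs measures at zero temperature, which is also produced by perturbations on finer and finer scales \cite{ER07,CH10,CR15}. In order to reach \emph{all} ground states we combine such perturbations with the Knaster--Kuratowski--Mazurkiewicz lemma.

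We do not decide whether $u_p$ converges when $\partial\Omega$ is real analytic, nor how smooth the domains in Theorem \ref{universal} can be when $\alpha=1$.

\section{Preliminaries and Notation}

The exponent $\alpha$ is fixed and $p$ is large. The letters $c$ and $C$ denote positive constants independent of $p$. Convergence of functions means uniform convergence, and $\|\cdot\|$ is the maximum norm. When necessary we display the set, as in $u_p[\Omega]$, $U_z[\Omega]$ and $\lambda_p(\Omega)$.

Equation \eqref{limeq} is understood as in \cite{LL14}. If $\varphi\in C^1_0(\Rn)$ satisfies $\varphi\le u$ in $\Rn$, with equality at $x\in\Omega$, then the left side of \eqref{limeq}, computed for $\varphi$ at $x$, must be $\le0$. If $\varphi$ touches from above, it must be $\ge0$.

A function is \emph{admissible} if it is continuous, vanishes outside $\Omega$ and has finite energy $E_p$. By truncation and mollification, such functions are limits in energy of functions in $C_0^\infty(\Omega)$. With $J(t)=|t|^{p-2}t$ we have
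\begin{equation}\label{euler}
\int_{\Rn}\!\int_{\Rn}\frac{J\bigl(u_p(x)-u_p(y)\bigr)\bigl(\phi(x)-\phi(y)\bigr)}{|x-y|^{\alpha p}}\,dx\,dy=\lambda_p\int_\Omega J(u_p)\,\phi\,dx
\end{equation}
for all admissible $\phi$. Existence, positivity and uniqueness of $u_p$ hold in every bounded open set, connected or not; see \cite{LL14,FP14,BP16}. Accordingly, $\Omega$ may be any non-empty bounded open set unless it is called a domain. We write $\Omega_j\to\Omega$ if the sets lie in a fixed ball and their distance functions converge.

\begin{lemma}[Compactness]\label{compact}
Let $\Omega_j\to\Omega$. For fixed $p$ we have $u_p[\Omega_j]\to u_p[\Omega]$. If $p_j\to\infty$, then $\limsup\lambda_{p_j}(\Omega_j)^{1/p_j}\le R^{-\alpha}$, and a subsequence of $u_{p_j}[\Omega_j]$ converges to a function vanishing outside $\Omega$.
\end{lemma}

\begin{proof}
Every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$. Hence $\limsup\lambda_p(\Omega_j)\le\lambda_p(\Omega)$, and comparison with balls gives the bound for $p_j\to\infty$. Fix $q>2n/\alpha$. In both cases H\"older's inequality bounds the eigenfunctions in $W^{\alpha-n/q,q}$ of a large ball, so they are equicontinuous \cite[Theorem 8.2]{NPV12}. Any limit vanishes outside $\Omega$ and has maximum $1$. For fixed $p$ it minimizes \eqref{ray} by Fatou's lemma, and so it is $u_p[\Omega]$.
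\end{proof}

We split the operator into two non-negative parts:
$$
A_pv\,(x)=2\int_{\Rn}\frac{\bigl(v(y)-v(x)\bigr)_+^{p-1}}{|y-x|^{\alpha p}}\,dy,\qquad B_pv=A_p(-v).
$$
The next lemma is a version of \cite[Proposition 11]{LL14} that allows touching by H\"older continuous functions.

\begin{lemma}[Pointwise inequalities]\label{pointwise}
Let $u=u_p$ and $x_0\in\Omega$.
\begin{itemize}
\item[(i)] If $\Lmi u\,(x_0)>-\infty$, then $A_pu+\lambda_pu^{p-1}\le B_pu<\infty$ at $x_0$.
\item[(ii)] If $\Lpi u\,(x_0)<\infty$, then $B_pu\le A_pu+\lambda_pu^{p-1}<\infty$ at $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u(y)\ge u(x_0)-K|y-x_0|^\alpha$ for all $y$, where $K>0$. Put
$$v(y)=\max\{u(y),\ u(x_0)+\e-2K|y-x_0|^\alpha\},\qquad \phi=v-u.$$
Then $0\le\phi\le\e$, and $\phi$ is supported where $K|y-x_0|^\alpha\le\e$. It is admissible for small $\e$. If $\phi(x)>0$, then $v(x)-v(x+h)\le\min\{2K|h|^\alpha,2\}$. Since $\alpha<n$, the function $J(v(x)-v(x+h))|h|^{-\alpha p}$ of $h$ then has an integrable majorant independent of $x$ and $\e$. By \eqref{euler} and the monotonicity of $J$,
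$$
\lambda_p\int J(u)\phi\le\iint\frac{J(v(x)-v(y))(\phi(x)-\phi(y))}{|x-y|^{\alpha p}}=\int(B_pv-A_pv)\,\phi .
$$
The last identity follows by symmetry on $|x-y|>\eta$ and monotone convergence as $\eta\to0$. Thus $\lambda_pJ(u)\le B_pv-A_pv$ at some point $x_\e$ with $\phi(x_\e)>0$. As $\e\to0$ we have $x_\e\to x_0$ and $v\to u$, and Fatou's lemma gives (i). The same argument for $-u$ gives (ii).
\end{proof}

We record two elementary bounds. If $v(x)-v(y)\le\min\{w|x-y|^\alpha,1\}$ for all $y$, then by scaling
\begin{equation}\label{Bup}
B_pv\,(x)\le Cw^{p-n/\alpha}.
\end{equation}
If continuous functions $v_j$ converge to $v$, $p_j\to\infty$ and $x_j\to x\ne y$, then integration over small balls about $y$ gives
\begin{equation}\label{Blow}
\liminf_{j\to\infty}\bigl(B_{p_j}v_j\,(x_j)\bigr)^{1/p_j}\ge\frac{v(x)-v(y)}{|x-y|^\alpha}.
\end{equation}
Replacing $v$ by $-v$ gives the corresponding bounds for $A_p$.

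\section{All Ground States}

For $z\in\Omega$ and all $x,y\in\Rn$,
\begin{equation}\label{key}
|U_z(y)-U_z(x)|\le\frac{|y-x|^\alpha}{\delta(x)^\alpha+|x-z|^\alpha},
\end{equation}
with equality for $y=z$. Indeed, $a=\delta^\alpha$ and $b=|\cdot-z|^\alpha$ have $\alpha$-H\"older constant at most $1$, and
$$
U_z(y)-U_z(x)=\frac{a(y)\bigl(b(x)-b(y)\bigr)+b(y)\bigl(a(y)-a(x)\bigr)}{\bigl(a(x)+b(x)\bigr)\bigl(a(y)+b(y)\bigr)}.
$$
This is the computation behind \cite[Theorem 36]{LL14}.

\begin{thm}[Representation]\label{repr}
If $W\subset\Gamma$ is closed and non-empty and $g>0$ is continuous on $W$, then $v=\max_{z\in W}g(z)U_z$ is a ground state. Conversely, every ground state satisfies
$$u=\max_{z\in\Gamma}u(z)U_z.$$
\end{thm}

\begin{proof}
For $x\in\Omega$ the right side of \eqref{key} equals $U_z(x)|y-x|^\alpha/\delta(x)^\alpha$. Taking maxima, we get
\begin{equation}\label{harnack}
|v(y)-v(x)|\le w(x)|y-x|^\alpha,\qquad w=v/\delta^\alpha .
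\end{equation}
Choosing for $y$ a nearest boundary point shows that $\Lmi v=-w$. So both entries in \eqref{limeq} are $\le0$, and the second vanishes on $\Gamma$. If $x\notin\Gamma$ and $v(x)=g(z)U_z(x)$, then $y=z$ gives $\Lpi v\,(x)=w(x)$, so the first entry vanishes. Thus \eqref{limeq} holds pointwise. By the monotonicity of $\Li^\pm$ it holds in the viscosity sense.

Now let $u$ be a ground state. We use mollifications $v_\e$ of functions $v$ of the above form. By \eqref{harnack},
$$|v_\e(y)-v_\e(x_\e)|\le\bigl(w(x_0)+o(1)\bigr)|y-x_\e|^\alpha\quad\text{for all $y$, if }x_\e\to x_0\in\Omega.$$

First take $v=u(z)U_z$ with $z\in\Gamma$, and suppose that $b=\max(v-u)>0$. Let $b_\e=\max(v_\e-u)$ be attained at $x_\e$. Along a sequence, $x_\e\to x_0\in\Omega\setminus\{z\}$. Choose $\eta\in C_0^\infty(\Rn)$ with $0\le\eta\le1$, such that $\eta=1$ on $\{v-u\ge b/4\}$, $\eta\ge1/2$ near $\overline\Omega$, and $\eta(z)=1/2$. For small $\e$ the function $\varphi=v_\e-b_\e\eta$ touches $u$ from below at $x_\e$. At that point
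$$\Lmi\varphi\ge-w(x_0)-o(1),\qquad \Lpi\varphi\ge w(x_0)+\frac{b}{2|z-x_0|^\alpha}-o(1).$$
This contradicts $\Li\varphi\le0$. Hence $u\ge u(z)U_z$.

Next take $v=\max_\Gamma u(z)U_z$, and suppose that $b=\max(u-v)>0$. Let $b_\e=\max(u-v_\e)$ be attained at $x_\e\to x_0$. Then $x_0\in\Omega\setminus\Gamma$. Let $\xi$ be a boundary point nearest to $x_0$, and let $0<\theta<1$. This time we require $\eta=1$ on $\{u-v\ge\theta b/2\}$, $\eta\ge\theta$ near $\overline\Omega$, and $\eta(\xi)=\theta$. Then $\varphi=v_\e+b_\e\eta$ touches $u$ from above at $x_\e$, where
$$\Lpi\varphi\le\frac{u(x_0)-b}{\delta(x_0)^\alpha}+o(1),\qquad\Lmi\varphi\le-\frac{u(x_0)-\theta b}{\delta(x_0)^\alpha}+o(1).$$
Since $\delta(x_0)<R$, both entries in \eqref{limeq} are negative for small $\theta$ and $\e$. This is a contradiction.
\end{proof}

In particular, a member of $\G(\Omega)$ that is constant on $\Gamma$ is the maximal solution. If $z_1,z_2\in\Gamma$ and $U_{z_1}(z_2)<g<1$, then $\max\{U_{z_1},gU_{z_2}\}$ belongs to $\G(\Omega)$ but is not of the form \eqref{LL}.

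\section{Passage to the Limit}\label{sec:limit}

In this section $\Omega_j\to\Omega$, $p=p_j\to\infty$, and $u_j=u_p[\Omega_j]$ converges to $u$. We write $\lambda_j=\lambda_p(\Omega_j)$. The case $\Omega_j=\Omega$ is included.

\begin{lemma}[Lower barrier]\label{barrier}
Let $z\in\Omega$ and $0<\theta<1$. Then $u_j\ge\theta u(z)U_z[\Omega_j]$ in $\Rn$ for all large $j$. In particular $u\ge u(z)U_z$, and $u>0$ in $\Omega$.
\end{lemma}

\begin{proof}
We may assume $u(z)>0$. Put $v_j=\theta u(z)U_z[\Omega_j]$ and $v=\lim v_j$. Suppose that, along a subsequence, $v_j-u_j$ has a positive maximum at $x_j\to x$. Then $x_j\in\Omega_j$ and $v(x)\ge u(x)$, so $x\ne z$. Moreover,
$$u_j(x_j)-u_j(y)\le v_j(x_j)-v_j(y)\quad\text{for all }y.$$
By \eqref{key} and Lemma \ref{pointwise}, $A_pu_j\le B_pu_j$ at $x_j$. Taking $p^{\text{th}}$ roots and using \eqref{Bup} and \eqref{Blow}, we obtain
$$\frac{u(z)-u(x)}{|x-z|^\alpha}\le\frac{\theta u(z)}{\delta(x)^\alpha+|x-z|^\alpha}=\frac{v(z)-v(x)}{|x-z|^\alpha}.$$
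Hence $u(z)\le v(z)=\theta u(z)$, which is false.
\end{proof}

The complement of the domain acts through the potential
$$V_p[\Omega](x)=2\int_{\Rn\setminus\Omega}\frac{dy}{|y-x|^{\alpha p}}.$$
Write $V_j=V_p[\Omega_j]$. We call $z\in\Gamma$ \emph{passive} if, for some $c>0$, we have $V_j\ge(1+c)\lambda_j$ in a fixed neighbourhood of $z$ for all large $j$.

\begin{prop}[Selection]\label{select}
Let $W\subset\Gamma$ be closed, and let all points of $\Gamma\setminus W$ be passive. Then $W\ne\emptyset$ and
\begin{equation}\label{generated}
u=\max_{z\in W}u(z)U_z.
\end{equation}
In particular, taking $W=\Gamma$, we always have $u\in\G(\Omega)$.
\end{prop}

\begin{proof}
Let $v$ be the right side, or $v=0$ if $W$ is empty. By Lemma \ref{barrier}, $u\ge v$. Suppose that $u\ne v$, and let $x_j$ be a maximum point of $u_j-v$. Along a subsequence $x_j\to x$ with $u(x)>v(x)$, so that $x\in\Omega\setminus W$. By \eqref{harnack}, \eqref{Bup} and \eqref{Blow},
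$$\limsup\bigl(A_pu_j(x_j)\bigr)^{1/p}\le\frac{v(x)}{\delta(x)^\alpha}<\frac{u(x)}{\delta(x)^\alpha}\le\liminf\bigl(B_pu_j(x_j)\bigr)^{1/p}.$$
So $A_pu_j=o(B_pu_j)$ at $x_j$, and Lemma \ref{pointwise}(ii) yields
$$V_ju_j^{p-1}\le B_pu_j\le(1+o(1))\lambda_ju_j^{p-1}\quad\text{at }x_j.$$
Taking roots in the second inequality gives $\delta(x)=R$. Thus $x\in\Gamma\setminus W$, but $x$ is not passive. This is a contradiction.
\end{proof}

\section{A Converse of the Convergence Theorem}

Call a ground state $v=\max_{1\le i\le N}g_iU_{z_i}$ \emph{strict} if the $z_i\in\Gamma$ are distinct, $g_i>0$, $\max g_i=1$, and
$$g_jU_{z_j}(z_i)<g_i\quad\text{whenever }i\ne j.$$
This condition involves only $R$ and the data $(z_i,g_i)$.

The strict ground states are dense in $\G(\Omega)$, even if the $z_i$ are confined to a given dense subset of $\Gamma$. To approximate $u$, take a fine net of points $z_i$ and put $g_i=(u(z_i)/\max_ju(z_j))^\theta$ with $\theta<1$ close to $1$. Strictness follows from $u(z_j)U_{z_j}(z_i)\le u(z_i)$ and $U_{z_j}(z_i)<1$.

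We shall hit prescribed heights $g_i$ by a topological argument. Let $\Sigma=\{s\in\R^N: s_i\ge0,\ \sum s_i=1\}$. The lemma of \cite{KKM29} says that closed sets $C_1,\dots,C_N\subset\Sigma$ have a common point, provided that each $s\in\Sigma$ lies in some $C_i$ with $s_i>0$.

\begin{lemma}[Balancing]\label{balance}
Let $v=\max g_iU_{z_i}$ be strict, and let $\eta>0$ be small enough, depending on $v$. Let $u^s\ge0$ be continuous functions with maximum $1$ that depend continuously on $s\in\Sigma$. If
\begin{equation}\label{face}
\Bigl\|u^s-\max_{i:\,s_i>0}u^s(z_i)U_{z_i}\Bigr\|\le\eta\quad\text{for all }s\in\Sigma,
\end{equation}
then $\|u^s-v\|\le2\eta$ for some $s$.
\end{lemma}

\begin{proof}
Put $t(s)=\max_iu^s(z_i)/g_i$. By \eqref{face}, $t(s)\ge1-\eta$. The closed sets $C_i=\{s:u^s(z_i)=t(s)g_i\}$ cover $\Sigma$. If $s_i=0$, then for small $\eta$
$$u^s(z_i)\le\eta+t(s)\max_{j\ne i}g_jU_{z_j}(z_i)<t(s)g_i,$$
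so $s\notin C_i$. Hence the $C_i$ have a common point $s$, and all its coordinates are positive. Now \eqref{face} reads $\|u^s-t(s)v\|\le\eta$. Comparing maxima gives $|t(s)-1|\le\eta$.
\end{proof}

\begin{thm}\label{converse}
Let $\Omega$ be any bounded open set. A function $u$ belongs to $\G(\Omega)$ if and only if there are open sets $\Omega_p\subset\subset\Omega$ such that $\Omega_p\to\Omega$ and $u_p[\Omega_p]\to u$ as $p\to\infty$.
\end{thm}

\begin{proof}
Such limits belong to $\G(\Omega)$ by Proposition \ref{select}. For the converse, fix a strict $v=\max g_iU_{z_i}$, a small $\eta$, and then a small $\e>0$. For $y\notin\Omega$ and $s\in\Sigma$ let $C_s(y)$ be the convex set of all $h$ with $|h|\le2\e$ and
\begin{equation}\label{constraints}
h\cdot\frac{z_i-y}{|z_i-y|}\le|z_i-y|-R+\e(2-s_i),\qquad i=1,\dots,N.
\end{equation}
Let $\Omega^s$ be the complement of the closed set $\bigcup_{y\notin\Omega}(y+C_s(y))$, and let $\delta^s$ be its distance function. Then $\|\delta^s-\delta\|\le2\e$. We take $\e$ so small that $\|U_{z_i}[\Omega^s]-U_{z_i}\|\le\eta/2$ for all $i$ and $s$.

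The set $C_s(y)$ contains the closed ball of radius $r=\e(2-\max s_i)$ about the origin, and $\e\le r<2\e$. Also $C_s(y)\subset(1+|s-s'|)C_{s'}(y)$. Hence $\Omega^s\subset\subset\Omega$, and $\Omega^s$ depends continuously on $s$.

We have $\delta^s\le(\delta-r)_+$, while \eqref{constraints} gives $\delta^s(z_i)\ge R-\e(2-s_i)$. Thus $\max\delta^s=R-r$. Suppose that $\delta^s(x)=R-r$. Then $x\in\Gamma$. If $y\notin\Omega$ is nearest to $x$, the vector $h=r(x-y)/R$ cannot be interior to $C_s(y)$. So equality holds in \eqref{constraints} for some $i$. This forces $x=z_i$ and $s_i=\max_j s_j$. Therefore the High Ridge of $\Omega^s$ consists of those $z_i$ for which $s_i$ is maximal.

We claim that $u^s=u_p[\Omega^s]$ satisfies \eqref{face} for all large $p$. Otherwise \eqref{face} fails along sequences $p_j\to\infty$ and $s^j\to s$. We may assume that $I=\{i:s^j_i>0\}$ does not depend on $j$ and that the eigenfunctions converge to some $u$. Since $I$ contains every $i$ with $s_i>0$, Proposition \ref{select} and Lemma \ref{barrier} give $u=\max_{i\in I}u(z_i)U_{z_i}[\Omega^s]$. This contradicts the choice of $\e$.

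By Lemmas \ref{compact} and \ref{balance}, for every large $p$ some $s$ satisfies $\|u_p[\Omega^s]-v\|\le2\eta$. A diagonal choice of $v$, $\eta$ and $\e$ completes the proof.
\end{proof}

\section{The Size of the Eigenvalue}

In a fixed domain all points of $\Gamma$ have the same distance to the boundary, and powers of $p$ decide between them. A dilation merely rescales the eigenfunctions, so from now on $R=1$. We begin with upper bounds.

\begin{lemma}\label{upper}
Let $\alpha<1$, let $\Omega$ be of class $C^2$, and let $\delta(z)=1$. Then
$$\lambda_p\le\frac Cp\int_{\partial\Omega}\frac{d\sigma(\xi)}{|\xi-z|^{\alpha p}}\qquad(p\ge p_0).$$
Here $C$ and $p_0$ depend only on $n$, $\alpha$ and bounds for the diameter and the principal curvatures.
\end{lemma}

\begin{proof}
Put $r(x)=|x-z|$ and $\phi=\delta/(\delta+r)$. Inequality \eqref{key}, with exponent $1$, gives $\phi(x)-\phi(y)\le|x-y|/(\delta(y)+r(y))$. Also $\phi(x)-\phi(y)\le\phi(x)(1-\phi(y))$. Raising these bounds to the powers $\alpha p$ and $(1-\alpha)p$, we get
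$$E_p(\phi)\le2\int_\Omega\phi^{(1-\alpha)p}\,dx\int_{\Rn}\frac{(1-\phi)^{(1-\alpha)p}}{(\delta+r)^{\alpha p}}\,dy.$$
Since $1-r\le\phi\le e^{-cr}$, the first integral is at most $Cp^{-n}\le C\int\phi^p$.

In the second integral, the complement of $\Omega$ contributes at most $C(\alpha p-n)^{-1}\int_{\partial\Omega}r^{-\alpha p}d\sigma$, by the divergence theorem for the field $(y-z)r^{-\alpha p}$. For $y\in\Omega$ with nearest boundary point $\xi$, the integrand is at most $e^{-cp\delta(y)}|\xi-z|^{-\alpha p}$. Integration along the inner normals, where the Jacobian is bounded, finishes the proof.
\end{proof}

For $\alpha=1$ we use the lens $L_a=B(ae_1,1+a)\cap B(-ae_1,1+a)$, $a>0$. Writing $x=(x_1,x')$, we have
\begin{equation}\label{lensin}
L_a\subset\{x_1^2+|x'|^2/(1+2a)<1\}.
\end{equation}

\begin{lemma}\label{lens}
Let $\alpha=1$. Then
$$\limsup_{p\to\infty}p^{\frac{n-3}2}\lambda_p(L_a)\le\frac2n(2\pi)^{\frac{n-1}2}Q(a),$$
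where $Q(a)<\infty$ and $Q(a)\to1$ as $a\to\infty$.
\end{lemma}

\begin{proof}
In the half $x_1>0$, let $\varrho=|x+ae_1|$ and let $\vartheta$ be the angle between $x+ae_1$ and $e_1$. This half is described by $a/\cos\vartheta<\varrho<1+a$, $\vartheta<\pi/2$. Put $\phi=(1+a-\varrho)e^{-b\vartheta^2}$ with $0<b<a^2/2$, and extend $\phi$ evenly in $x_1$. Then $|\nabla\phi|\le e^{-b'\vartheta^2}$ with $b'=b-2b^2/a^2$. By Laplace's method,
$$\limsup_{p\to\infty}\frac{\int|\nabla\phi|^p}{p\int\phi^p}\le\Bigl(\frac{1+a}a\Bigr)^{n-1}\Bigl(\frac{b+a/2}{b'}\Bigr)^{\frac{n-1}2}.$$
Let $Q(a)$ be the infimum of the right side over $b$. The choice $b=a^{3/2}$ shows that $Q(a)\to1$.

Fix $H>1$. We bound $\int|\phi(x+h)-\phi(x)|^pdx$ by $\int|\nabla\phi\cdot h|^p$ for $|h|\le H$, and by $2\int\phi^p$ otherwise. Thus
$$E_p(\phi)\le\frac{H^n}n\int_{\Sp^{n-1}}|\omega_1|^pd\omega\int|\nabla\phi|^p+CH^{-p}\int\phi^p .$$
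The integral over the sphere is asymptotic to $2(2\pi/p)^{(n-1)/2}$. Let $p\to\infty$ and then $H\to1$.
\end{proof}

The lower bounds rest on a Morrey inequality. Its constant is studied in \cite{BPS23}, and lower bounds for $\lambda_p$ in terms of $R$ are given in \cite{CP24}. We need a localized form with an explicit power of $p$, obtained by the usual chaining argument with thin cylinders. For $x\ne y$, let $T(x,y)$ be the set of pairs $(a,b)$ such that $a$ and $b$ lie within $|x-y|p^{-1/2}$ of the segment $[x,y]$ and
$$\Bigl|\frac{b-a}{|b-a|}-\frac{y-x}{|y-x|}\Bigr|\le12p^{-1/2}.$$

\begin{lemma}[Morrey's inequality in a tube]\label{morrey}
For continuous $u$ and $p\ge p_0(n)$,
$$|u(x)-u(y)|^p\le C(n)\,p^{n-1}|x-y|^{p-2n}\iint_{T(x,y)}\frac{|u(b)-u(a)|^p}{|b-a|^p}\,da\,db.$$
\end{lemma}

\begin{proof}
By scaling we may take $x=0$ and $y=2e_1$. Denote the double integral by $I$. Put $Z_0=\{|a_1-1|\le1/4,\ |a'|\le p^{-1/2}\}$ and $Z_j=2^{-j}Z_0$. For $a\in Z_{j+1}$ and $b\in Z_j$ we have
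$$b_1-a_1\ge2^{-j}/8,\qquad|b'-a'|\le\tfrac32\,2^{-j}p^{-1/2}.$$
So $(a,b)\in T(x,y)$ and $|b-a|\le(1+C/p)(b_1-a_1)$. On $Z_{j+1}\times Z_j$ the function $|b-a|$ therefore has mean at most $(1+C/p)2^{-j-1}$ and maximum at most $C2^{-j-1}$. Hence its $L^{p/(p-1)}$-mean is at most $C^{1/p}2^{-j-1}$.

Since $|Z_j||Z_{j+1}|\ge c\,2^{-2nj}p^{1-n}$, H\"older's inequality shows that the means of $u$ over $Z_j$ and $Z_{j+1}$ differ by at most
$$2^{-j-1}\bigl(C\,2^{2nj}p^{n-1}I\bigr)^{1/p}.$$
Now $\sum_{j\ge0}2^{-j-1}2^{2nj/p}=(2-2^{2n/p})^{-1}\le C^{1/p}$. Thus $u(x)$ differs from the mean over $Z_0$ by at most $(Cp^{n-1}I)^{1/p}$. By symmetry, so does $u(y)$.
\end{proof}

Put
$$K_p=\{\delta\ge1-1/p\},\qquad\Pi_p=\max_x|K_p\cap B(x,p^{-1/2})|.$$

\begin{lemma}\label{lower}
Let $\alpha=1$. Then $\lambda_p\ge c\,p^{(3-n)/2}$. If $\Omega$ is convex, then also $\lambda_p\ge c\,p^{1/2-n}/\Pi_p$.
\end{lemma}

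\begin{proof}
Almost every $x\in\Omega$ has a unique nearest boundary point $x^*=x+\delta(x)e_x$. Apply Lemma \ref{morrey} to $u_p$ at $x$ and $x^*$, and integrate in $x$. By Fubini's theorem,
$$\frac1{\lambda_p}\le Cp^{n-1}\sup_{a\ne b}\int_X\delta^{p-2n}dx,\qquad X=\{x:(a,b)\in T(x,x^*)\}.$$
Let $\omega=(b-a)/|b-a|$. The set $X$ lies within $13p^{-1/2}$ of the segment $[a-\omega,a]$, and $|e_x-\omega|\le12p^{-1/2}$ on $X$.

If $x\in X$ and $\delta(x)\ge1/2$, then for $0\le t\le1/4$
$$\delta(x+t\omega)\le\delta(x+te_x)+t|e_x-\omega|\le1-t/2.$$
Cut each line parallel to $\omega$ into pieces of length $1/4$. On each piece, the integral of $\delta^{p-2n}$ over $X\cap\{\delta\ge1/2\}$ is at most $C/p$. The points with $\delta<1/2$ contribute an exponentially small amount. Hence $\int_X\delta^{p-2n}\le Cp^{-(n+1)/2}$, which gives the first bound.

If $\Omega$ is convex, then $\delta$ is concave in $\Omega$. For $j\geq1$, the homothety with ratio $1/j$ about a point of $\Gamma$ maps $\Omega\cap\{\delta\ge1-j/p\}$ into $K_p$. So for any ball $D$ of radius $p^{-1/2}$,
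$$\int_D\delta^{p-2n}dx\le C\sum_{j\ge1}e^{-j/2}j^n\,\Pi_p\le C\Pi_p.$$
The set $X$ is covered by $Cp^{1/2}$ such balls.
\end{proof}

The last two lemmas concern a point where the boundary fits tightly along two opposite caps.

\begin{lemma}[Tight contact]\label{tight}
Let $M$ be a smooth $m$-dimensional submanifold with a tubular neighbourhood of radius $3$ near $z\in M$. Let $\nu$ be a unit normal at $z$, $0<\rho<1$ and $1\le r\le1+\rho/2$. Suppose that $\Omega$ contains no point $y\in B(z\pm\nu,\rho)$ with $\dist(y,M)\ge r$. Then, for $p\ge p_0$,
$$V_p[\Omega]\ge c\,r^{-\alpha p}p^{-1-m/2}$$
in a neighbourhood of $z$. The neighbourhood, $c$ and $p_0$ do not depend on $r$ or $\Omega$.
\end{lemma}

\begin{proof}
Write a point near $z$ as $x=\zeta+v$, with $\zeta\in M$ and $v$ normal at $\zeta$. The unit normals $\omega$ at $\zeta$ that lie within $\rho/4$ of $\pm\nu$ form a symmetric set of measure at least $c$. If $|v|$ is small, at least a third of them satisfy $\omega\cdot v\ge|v|^2$. For these, $|t\omega-v|\le t$ when $t\ge1$. Consider the points
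$$y=\zeta+\tau+t\omega,\qquad\tau\in T_\zeta M,\quad|\tau|\le p^{-1/2},\quad r+C/p\le t\le r+2C/p.$$
They satisfy $\dist(y,M)\ge t-C|\tau|^2\ge r$, so they lie outside $\Omega$. They fill a set of measure at least $cp^{-1-m/2}$, and $|y-x|^2\le t^2+1/p$.
\end{proof}

For $\alpha=1$ in low dimensions this potential is too weak to make $z$ passive. At an isolated point of $\Gamma$ the nearby energy makes up the difference.

\begin{lemma}[Isolated points]\label{isolated}
In the setting of Section \ref{sec:limit}, let $\alpha=1$, let $\Gamma$ be finite, and let $\lambda_j\le Cp^{(3-n)/2}$. Let $W\subset\Gamma$. Suppose that for each $z\in\Gamma\setminus W$ there are a unit vector $\nu$ and $\rho>0$ such that $\Omega_j\cap B(z\pm\nu,\rho)\subset B(z,1)$ for all $j$. Then \eqref{generated} holds.
\end{lemma}

\begin{proof}
We know that $u=\max_\Gamma u(z)U_z$. Take a point of $\Gamma\setminus W$, say the origin. It is enough to show that $u(0)=u(z)U_z(0)$ for some $z\in\Gamma\setminus\{0\}$. For then $u(z)>u(0)$, and $u(0)U_0\le u(z)U_z$ by Theorem \ref{repr} applied to $U_z$. Repeating this, we dominate every term by a term from $W$.

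Suppose that there is no such $z$. Multiply all functions by a constant so that $u(0)=1$. Then $u=U_0\le1/(1+|x|)$ in a ball $D=B(0,r_0)$ with $r_0<1/2$. By \eqref{key}, $u(y)<1+|y|$ for $y\ne0$. Hence there are $r_1<r_0/2$ and $c>0$ such that, for large $j$,
$$u_j(y)-u_j(x)\le(1-c)|x-y|\quad\text{when }|x|\le r_1,\ y\notin D.$$
Let $\phi=(u_j-1+\theta)_+$ in $D$ and $\phi=0$ elsewhere. For a small fixed $\theta>0$ this function is supported in $B(0,r_1)$, so it is admissible. Put $I_j=\int_Du_j^p$. Then \eqref{euler} gives
$$\int_D\!\int_D\frac{|\phi(x)-\phi(y)|^p}{|x-y|^p}+\int_DV_ju_j^{p-1}\phi\le\lambda_jI_j+C(1-c)^p.$$
The last term is negligible, because $I_j^{1/p}\to1$. Fix $r>0$ so that $u_j>1-\theta/2$ in $D'=B(0,4r)\subset D$ for large $j$. Then
\begin{equation}\label{localenergy}
\int_{D'}\!\int_{D'}\frac{|u_j(x)-u_j(y)|^p}{|x-y|^p}+\int_{D'}V_ju_j^p\le\mathcal E:=Cp^{\frac{3-n}2}I_j.
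\end{equation}

If $y\in D'$ and $y/|y|$ is within $\rho/2$ of $\pm\nu$, then
$$V_j(y)\ge c\,p^{-\frac{n+1}2}(1-|y|)^{-p}.$$
To see this, integrate over a cylinder of radius $p^{-1/2}$ and height $1/p$ standing outside the unit sphere at $y/|y|$. Choose finitely many unit vectors $\omega_l$ within $\rho/4$ of $\pm\nu$, with $0$ interior to their convex hull. By \eqref{localenergy}, a small fixed ball about $r\omega_l$ contains a point $y_l$ with
$$u_j(y_l)\le(1-|y_l|)\bigl(Cp^{\frac{n+1}2}\mathcal E\bigr)^{1/p}.$$
If these balls and $r_2>0$ are small enough, then for each $x$ with $|x|\le r_2$ some $l$ satisfies $|x-y_l|\le t-c|x|$, where $t=|y_l|\in[r/2,2r]$. Lemma \ref{morrey} and \eqref{localenergy} give
$$u_j(x)\le(C\mathcal E)^{1/p}\Bigl[(1-t)p^{\frac{n+1}{2p}}+(t-c|x|)p^{\frac{n-1}p}\Bigr].$$
Since $p^{1/p}=1+(\log p)/p+o(1/p)$, this implies
$$u_j(x)^p\le C\mathcal E\,p^{\frac{n+1}2+t\frac{n-3}2}e^{-cp|x|}.$$
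Therefore
$$\int_{|x|<r_2}u_j^p\le CI_j\max_{r/2\le t\le1}p^{\,2-n+t\frac{n-3}2}=o(I_j)$$
for every $n\ge2$. But $u\le1/(1+r_2)$ in the rest of $D$, so the left side is asymptotic to $I_j$. This is a contradiction.
\end{proof}

\section{Domains without a Limit}

\begin{thm}\label{universal}
Let $\Gamma$ be a non-empty compact subset of a smooth embedded submanifold $M\subset\Rn$ of codimension $k$. Assume one of the following:
\begin{itemize}
\item[(a)] $\alpha<1$ and $k\ge2$;
\item[(b)] $\alpha=1$ and $k\ge6$;
\item[(c)] $\alpha=1$ and $\Gamma=M$ is finite.
\end{itemize}
Then there is a bounded domain $\Omega$ with High Ridge $\Gamma$ such that the subsequential limits of $u_p[\Omega]$, as $p\to\infty$, make up the whole of $\G(\Omega)$. The boundary is of class $C^\infty$ in case (a) and of class $C^1$ otherwise.
\end{thm}

We shall build a complete metric space of domains, all with High Ridge $\Gamma$, and show that a residual subset of them has the required property.

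\begin{proof}
\emph{A tube.} Let $m=n-k$ and $d=\dist(\cdot,M)$, and let $\pi$ be the nearest point projection onto $M$. After a dilation, $O=\{\dist(x,\Gamma)<6\}$ lies well inside a tubular neighbourhood of $M$, and
$$|x-z|^2\ge d(x)^2+\tfrac12|\pi x-z|^2\quad\text{for }z\in\Gamma,\ |x-z|\le2.$$
Choose a smooth $\chi\ge0$ on $M$ that vanishes exactly on $\Gamma$, with $\chi\le\frac14\dist(\cdot,\Gamma)^2$, and with $\chi>2$ where $\dist(\cdot,\Gamma)\ge4$. By Sard's theorem we may assume that $1$ is a regular value of $\chi$. Put $F=d^2+\chi\circ\pi$ in $O$. Then
\begin{equation}\label{Fup}
F(x)\le|x-z|^2-\tfrac14|\pi x-z|^2\quad\text{for }z\in\Gamma,\ |x-z|\le2.
\end{equation}
The set $\Omega_*=\{F<1\}$ is smooth and contains the balls $B(z,1)$, $z\in\Gamma$. Its normal section over $\zeta\in M$ is a $k$-ball of radius $(1-\chi(\zeta))_+^{1/2}$. So it has inradius $1$ and High Ridge $\Gamma$.

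\emph{Pinning.} Fix a countable dense set $Z\subset\Gamma$. Cover $M_0=\{\zeta\in M:\dist(\zeta,\Gamma)\le1\}$ by finitely many small open balls $D_l$ whose boundaries miss $Z$. Choose a smooth unit normal field $\nu_l$ near $M\cap\overline{D_l}$. Put $M_l=(M_0\cap\overline{D_l})\setminus\bigcup_{j<l}D_j$ for $l\ge1$, and
$$P=\bigcup_{l\ge1}\{\zeta+t\nu_l(\zeta):\zeta\in M_l,\ |t|\le2\},\qquad P_0=\bigcup_{l\ge1}\{z\pm\nu_l(z):z\in\Gamma\cap M_l\}.$$
Both sets are compact. Over a neighbourhood of any point of $Z$, only one of the fields $\nu_l$ occurs in $P$.

Since $k\ge2$, the set $P_0$ is nowhere dense in $\partial\Omega_*$. We can therefore join the finitely many components of $\Omega_*$ by thin channels that avoid a fixed neighbourhood of $P_0$. This gives a smooth domain $\{F_0<1\}\supset\Omega_*$. Here $F_0$ is smooth on a large closed ball $\overline D$, has $1$ as a regular value, and equals $F$ in a neighbourhood $N_0$ of $P_0$ that does not depend on the width of the channels. Since $F_0\le1$ on $\overline{\Omega_*}$ and $\nabla F\ne0$ on $\partial\Omega_*$, we have
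\begin{equation}\label{F0}
F_0-1\le C(F-1)_+\quad\text{in }O.
\end{equation}

\emph{The space of domains.} Let $X$ consist of the functions $f$ on $\overline D$ with
$$0\le f\le\tfrac12\dist(\cdot,P)^2,\qquad\|f\|_{C^1}\le\e_0.$$
In case (a) we require that $f$ is smooth and vanishes to infinite order on $P$, and we use the $C^\infty$ topology. Otherwise we use $C^1$ functions and the $C^1$ topology. The set $X$ is convex and completely metrizable. Multiplication by standard cut-off functions and by constants less than $1$ shows that the functions vanishing near $P$ are dense in $X$. For small $\e_0$ the set $\Omega_f=\{F_0-f<1\}$ is a domain of the stated regularity, and it depends continuously on $f\in X$.

We claim that every $\Omega_f$ has inradius $1$ and High Ridge $\Gamma$. It contains the balls $B(z,1)$, $z\in\Gamma$, and misses $P_0$. Let $x\notin\Gamma$ be close to $\Gamma$, with $\zeta=\pi x\in M_l$. Write the points of the normal space at $\zeta$ as $\zeta+y_1\nu_l(\zeta)+y'$. Inside $N_0$, the section of $\Omega_f$ is contained in the ellipsoid
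\begin{equation}\label{ellipsoid}
y_1^2+\tfrac12|y'|^2<1-\chi(\zeta).
\end{equation}
Either $\chi(\zeta)>0$ or $x\ne\zeta$, so the distance from $x$ to the boundary of this ellipsoid is less than $1$. It is attained near $\zeta\pm\nu_l(\zeta)$, hence in $N_0$. Thus $\dist(x,\Rn\setminus\Omega_f)<1$ for all $x\notin\Gamma$ in a fixed neighbourhood of $\Gamma$. Outside that neighbourhood the same holds by continuity, if the channels are thin and $\e_0$ is small. This proves the claim.

\emph{Reduction.} Fix strict data $(z_i,g_i)_{i\le N}$ with $z_i\in Z$ and rational $g_i$, and put $v_f=\max g_iU_{z_i}[\Omega_f]$. For a positive integer $L$, the set
\begin{equation}\label{baire}
\{f\in X:\ \|u_p[\Omega_f]-v_f\|<1/L\ \text{ for some }p>L\}
\end{equation}
is open by Lemma \ref{compact}. It suffices to show that it is dense. Baire's theorem then gives an $f$ in all of these countably many sets. The subsequential limits of $u_p[\Omega_f]$ form a closed subset of $\G(\Omega_f)$, and for this $f$ they include a dense subset.

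\emph{Opening the tube.} Let $f\in X$ vanish near $P$. Take $\eta<1/(3L)$ as in Lemma \ref{balance}, and $\rho>0$ with $\rho^\alpha\le\eta/8$. Let $\Delta$ be the regularized distance to $P$ from \cite[Chapter VI]{Ste70}. It is comparable to $\dist(\cdot,P)$, smooth off $P$, and satisfies $|D^j\Delta|\le C_j\Delta^{1-j}$. Choose cut-off functions $\psi_i\in C_0^\infty(O)$ that vanish where $|\pi x-z_i|\ge\rho$ and equal $1$ where $|\pi x-z_i|\le\rho/2$ and $d\le2$. Put
$$\phi_i=c\,\psi_ie^{-1/\Delta}\quad\text{if }\alpha<1,\qquad\phi_i=c\,\psi_i\Delta^2\quad\text{if }\alpha=1,$$
with $c$ so small that $\phi_i\in X$. For $s\in\Sigma$ let
$$f_s=(1-\e)f+\e\sum_is_i\phi_i\in X.$$
We fix $\e>0$ so small that all $f_s$ lie in a prescribed neighbourhood of $f$ and $\|U_{z_i}[\Omega_{f_s}]-U_{z_i}[\Omega_f]\|\le\eta/4$.

\emph{The eigenvalue is small.} For each $s$, some $s_i\ge1/N$. By \eqref{F0}, $\Omega_{f_s}$ then contains $G_i=\{F<1+c\phi_i\}$, where $c>0$ is small and independent of $s$.

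In case (a), apply Lemma \ref{upper} to $G_i$ at $z_i$. By \eqref{Fup}, the points $\xi\in\partial G_i\cap B(z_i,2)$ satisfy
$$|\xi-z_i|^2\ge1+\tfrac14|\pi\xi-z_i|^2+c\phi_i(\xi).$$
Over a neighbourhood of $z_i$ in $M$, the boundary $\partial G_i$ is a smooth family of $(k-1)$-spheres. On the sphere over $z_i$ the function $\phi_i$ vanishes at only two points, which is a null set because $k\ge2$. Rescale the variable $\pi\xi$ by $\sqrt p$ about $z_i$ and use dominated convergence. The surface integral is then $o(p^{-m/2})$, and so
\begin{equation}\label{smalla}
\max_s\lambda_p(\Omega_{f_s})=o(p^{-1-m/2}).
\end{equation}

For $\alpha=1$, let $\ell$ be the line $z_i+\R\nu_l(z_i)$, where $\nu_l$ is the only field that occurs near $z_i$. Points $q\in P$ satisfy $\dist(q,\ell)\le C|\pi q-z_i|$. Hence, in $B(z_i,2)$,
$$\dist(x,\ell)^2\le C\bigl(|\pi x-z_i|^2+\phi_i(x)\bigr).$$
By \eqref{Fup}, $G_i$ contains an ellipsoid $|x-z_i|^2<1+c\dist(x,\ell)^2$. By \eqref{lensin} it contains a lens. Lemma \ref{lens} gives
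\begin{equation}\label{smallb}
\max_s\lambda_p(\Omega_{f_s})\le Cp^{(3-n)/2}=Cp^{-1-m/2}\,p^{(5-k)/2}.
\end{equation}
In particular, \eqref{smalla} also holds in case (b).

\emph{Conclusion.} We check that $u^s=u_p[\Omega_{f_s}]$ satisfies \eqref{face}, with $U_{z_i}=U_{z_i}[\Omega_f]$, for all large $p$. Otherwise it fails along sequences $p_j\to\infty$ and $s^j\to s$. We may assume that $I=\{i:s^j_i>0\}$ is fixed and that the eigenfunctions converge to $u\in\G(\Omega_{f_s})$. Put
$$W=\Gamma\cap\bigcup_{i\in I}\overline{B}(z_i,\rho).$$
Let $z\in\Gamma\setminus W$, say $z\in M_l$. All $f_{s^j}$ vanish in a fixed neighbourhood of $z\pm\nu_l(z)$, and there the domains are contained in $\{d<1\}$. In cases (a) and (b), $z$ is passive by Lemma \ref{tight} and \eqref{smalla}. In case (c), Lemma \ref{isolated} applies by \eqref{smallb}. In all cases,
$$u=\max_{z\in W}u(z)U_z[\Omega_{f_s}].$$
For $z\in\Gamma$ with $|z-z_i|\le\rho$ we have $|u(z)-u(z_i)|\le\rho^\alpha$ by \eqref{harnack}, and $\|U_z-U_{z_i}\|\le\rho^\alpha$ by the formula for $U_z$. So $u$ is within $\eta/2$ of $\max_{i\in I}u(z_i)U_{z_i}[\Omega_f]$, a contradiction.

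For large $p$, Lemma \ref{balance} now gives an $s$ with $\|u_p[\Omega_{f_s}]-v_f\|\le2\eta$. Since $\|v_{f_s}-v_f\|\le\eta$, the function $f_s$ belongs to \eqref{baire}.
\end{proof}

\begin{remark}\upshape
Codimension one cannot be allowed in (a). Suppose that $\Gamma$ is a sphere of dimension $n-1$. The boundary points nearest to $z\in\Gamma$ lie on the normal line, and there are two of them because $\delta$ is maximal at $z$. So the domain is a spherical shell, $u_p$ is radial, and the only limit is the maximal solution.
\end{remark}

A convex tube cannot be opened locally. It can, however, be opened by an amount of order $1/p$ that varies concavely along the axis.

\begin{thm}\label{convexbad}
Let $\alpha<1$ and $n\ge3$. There is a bounded convex $C^\infty$ domain whose High Ridge $\Gamma$ is a segment, and in which every $U_z$, $z\in\Gamma$, is a subsequential limit of $u_p$.
\end{thm}

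\begin{proof}
Write $x=(t,y)\in\R\times\R^{n-1}$, and let $\Gamma=[-1,1]\times\{0\}$. Let $F=|y|^2+\chi(t)$, with $\chi$ as in the previous proof and convex. Fix a unit vector $\nu\in\R^{n-1}$ and put $P=\{y\in\R\nu\}$. Let $X_0$ consist of the smooth $f\ge0$ on $\{|t|\le5,\ |y|\le2\}$ that vanish near $P$, satisfy $\|f\|_{C^1}\le\e_0$, and make $\frac12|y|^2-f$ convex. Let $X$ be the closure of $X_0$ in $C^\infty$.

For $f\in X$ the domain $\Omega_f=\{F-f<1\}$ is smooth and convex. The convexity condition gives $f\le\frac12\dist(\cdot,P)^2$. So the sections lie in the ellipsoids \eqref{ellipsoid}, the inradius is $1$, and the High Ridge is $\Gamma$. By Baire's theorem it is enough to show, for each $z_0=(t_0,0)\in\Gamma$, that the sets \eqref{baire} with $v_f=U_{z_0}[\Omega_f]$ are dense.

Let $f\in X_0$ and $0<\theta<1$. Take $\rho>0$ so small that $f=0$ within distance $\rho$ of $P$ and $(2\rho)^\alpha<1/L$. Let $K$ be large. Choose a smooth $\varphi(y)\in[0,1]$ that vanishes near $\R\nu$ and equals $1$ on $\Sp^{n-2}$ outside a set of measure at most $e^{-20\alpha K}$. Put
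$$\psi_p=\frac Kp\,q(t)\varphi(y)^2,\qquad q(t)=40-(t-t_0)^2,\qquad f_p=\theta f+\psi_p.$$
The Hessian of $-q\varphi^2$ in the direction $(\tau,\xi)$ is
$$2\varphi^2\tau^2-4q'\varphi\,\tau\,\nabla\varphi\cdot\xi-q\,D^2(\varphi^2)(\xi,\xi)\ge-C|\xi|^2.$$
Hence $\psi_p$ and $f_p$ belong to $X_0$ for large $p$, and $f_p\to\theta f$.

Apply Lemma \ref{upper} to $\Omega_{\psi_p}\subset\Omega_{f_p}$. On $\partial\Omega_{\psi_p}$ we have $|x-z_0|^2\ge1+\psi_p+\frac34(t-t_0)^2$. Since $\psi_p\to0$ in $C^\infty$, the substitution $t=t_0+\tau/\sqrt p$ gives
$$\limsup_{p\to\infty}p^{3/2}\lambda_p(\Omega_{f_p})\le C\int_{\Sp^{n-2}}e^{-20\alpha K\varphi^2}d\omega\le C_1e^{-20\alpha K}.$$
At a point $z\in\Gamma$ with $|z-z_0|>2\rho$, Lemma \ref{tight} applies with $M$ the $t$-axis and $r^2=1+K(40-\rho^2)/p$. Near $z$ we obtain
$$p^{3/2}V_p[\Omega_{f_p}]\ge c_1e^{-20\alpha K}e^{\alpha K\rho^2/2}.$$
The constants $C_1$ and $c_1$ do not depend on $K$ or $z$. So all these points are passive if $K$ is large.

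By Proposition \ref{select}, every subsequential limit of $u_p[\Omega_{f_p}]$ is within $(2\rho)^\alpha$ of $U_{z_0}[\Omega_{\theta f}]$. Thus $f_p$ belongs to \eqref{baire} for large $p$. Letting $\theta\to1$ proves density.
\end{proof}

\section{The Lipschitz Case}

In this section $\alpha=1$, and $\Omega$ is fixed, with $R=1$. The quantity
$$\Theta_p(z)=\int_{\Sp^{n-1}}\exp\Bigl(-\frac p3\bigl(\delta(z+\tfrac12\omega)-\tfrac12\bigr)\Bigr)\,d\omega$$
measures the set of directions in which the boundary is almost nearest to $z$. We show that where a limit has non-zero slope along $\Gamma$, the term $\lambda_pu_p^{p-1}$ in the equation can only be balanced by interaction with the boundary, and that this interaction has size $\Theta_p/p$.

\begin{prop}[Rigidity]\label{rigid}
Let $u_p\to u$ along a sequence. Let $\zeta$ be a $C^2$ arc in $\Gamma$, parametrized by arc length on an open interval. Let $\zeta_p=\zeta+\xi_p$ with vectors $\xi_p\to0$. If $\zeta_p$ lies in $K_p$ and
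$$\sup_{\zeta_p}\Theta_p=o(p\lambda_p),$$
then $u$ is constant on $\zeta$.
\end{prop}

\begin{proof}
The function $g=u\circ\zeta$ is Lipschitz. If it is not constant, we may assume that $g'(0)$ exists and is positive. Put $z_0=\zeta(0)$, and multiply all functions by a constant so that $u(z_0)=1$. Then $a=g'(0)\le1$ by \eqref{harnack}. Choose a $C^1$ function $\gamma$ with $\gamma(0)=1$, $\gamma'(0)=a$, and $\gamma(t)<g(t)$ for small $t\ne0$. Define
$$\kappa=\frac{a^2}{64},\qquad\mu=p^{-\frac{3(n-1)}2}+\frac1p\sup_{\zeta_p}\Theta_p,\qquad b^{p-1}=\mu\,p^{\frac{3(n-1)}2}.$$
Then $\mu=o(\lambda_p)$, by the hypothesis and Lemma \ref{lower}. Since $\Theta_p\le C$ on $K_p$, we have $b\ge1$ and $b\to1$. Let
$$\Phi_p(r)=1-b(r-\kappa r^2)\quad\text{for }r\ge1/p,\qquad\Phi_p(r)=\Phi_p(1/p)\quad\text{for }r\le1/p.$$
We also allow $p=\infty$, with $\Phi_\infty(r)=1-r+\kappa r^2$, $u_\infty=u$ and $\zeta_\infty=\zeta$.

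\emph{The contact point.} Fix a small $r_0>0$ and minimize
\begin{equation}\label{quot}
\frac{u_p(x)}{\gamma(t)\,\Phi_p(|x-\zeta_p(t)|)}\qquad\text{over }|x-z_0|\le r_0,\ |t|\le4r_0.
\end{equation}
At a minimum point write $z=\zeta_p(t)$ and $r=|x-z|$. We claim that, for $p$ large or infinite, there is a point $z^*$ on $\zeta_p$ with
\begin{equation}\label{oblique}
|x-z^*|\le(1-4\kappa)r.
\end{equation}
This is trivial if $r=0$. If $|t|=4r_0$, take $z^*=\zeta_p(0)$, for which $|x-z^*|\le r/2$. Otherwise we may vary $t$. For small $r_0$ we have $\gamma'/\gamma\ge3a/4$, and $\log\Phi_p$ is non-increasing with Lipschitz constant at most $3/2$. Minimality therefore gives $\frac d{dt}|x-\zeta_p(t)|\ge a/2$. So $z^*=\zeta_p(t-ar/2)$ satisfies
$$|x-z^*|\le r\sqrt{1-a^2/4}+Cr^2\le(1-4\kappa)r.$$

For $p=\infty$, \eqref{oblique} gives $\delta(x)\ge1-(1-4\kappa)r$. If $r>0$, then
$$U_z(x)\ge1-\frac r{1+4\kappa r}>\Phi_\infty(r).$$
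Since $u\ge g(t)U_z$, the minimum for $p=\infty$ equals $1$ and is attained only at $(z_0,0)$. For finite $p$ the minimum points therefore tend to $(z_0,0)$, and the minimum tends to $1$. Moreover $r\ge1/p$, because otherwise increasing $t$ would decrease \eqref{quot}.

Thus there are multiples $v=(1+o(1))u_p$ such that
$$v\ge\Phi_p(|\cdot-z|)\ \text{ in }B(z_0,r_0),\qquad v(x)=\Phi_p(r),\qquad1/p\le r\to0.$$
By Lemma \ref{pointwise},
\begin{equation}\label{balanceineq}
A_pv\,(x)+\lambda_pv(x)^{p-1}\le B'+B'',
\end{equation}
where $B'$ and $B''$ are the parts of $B_pv\,(x)$ coming from $B(z_0,r_0)$ and from its complement.

\emph{The near part.} Only points $y=x+h$ with $\varrho=|y-z|>r$ contribute to $B'$. Let $q=(\varrho-r)/|h|\in(0,1]$, and let $\vartheta$ be the angle between $h$ and $x-z$. The law of cosines and $r\ge1/p$ give
$$1-q\ge\frac{r(1-\cos\vartheta)}{r+|h|}\ge\frac{1-\cos\vartheta}{1+p|h|}.$$
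Furthermore,
$$\frac{v(x)-v(y)}{|h|}\le bq\bigl(1-2\kappa r-\kappa q|h|\bigr)\le b\exp\Bigl(-\frac{1-q}2-2\kappa r-\kappa|h|\Bigr).$$
Integrating first over the directions of $h$, we obtain
$$B'\le Cb^{p-1}e^{-2\kappa pr}\int_0^\infty e^{-\kappa ps}\Bigl(\frac{1+ps}p\Bigr)^{\frac{n-1}2}s^{n-2}\,ds=C\mu e^{-2\kappa pr}.$$

\emph{The far part.} Always $\delta(y)+|y-z_0|\ge1$. Consider the compact set
$$Y=\{y:\ |y-z_0|\ge r_0,\ \delta(y)+|y-z_0|=1\}.$$
For $y\in Y$ the function $|y-\zeta(t)|$ is minimal at $t=0$. Hence $\delta(y)+|y-\zeta(t)|\le1+Ct^2$, and this is less than $g(t)$ for some small fixed $t>0$. Apply Lemma \ref{barrier} at this point $\zeta(t)$. We get a fixed neighbourhood $N\subset B(z_0,5/4)$ of $Y$ and a number $c_0\in(0,1)$ such that
$$v\ge(1+c_0)\delta\quad\text{in $N$, for large }p.$$

Outside $N\cup B(z_0,r_0)$, the inequality $u\ge U_{z_0}$ gives
$$\frac{1-u(y)}{|y-z_0|}\le\frac1{\delta(y)+|y-z_0|}\le1-c.$$
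So that region contributes at most $Ce^{-cp}$ to $B''$.

For $y\in N\setminus B(z_0,r_0)$, put $\ell=|y-z^*|-1$ and $G=\ell+(1+c_0)\delta(y)$. Since $z^*\in K_p$, we have $\ell+\delta(y)\ge-1/p$, and so $G\ge c_0|\ell|-2/p$. From \eqref{oblique} and $v(x)\le1-(1-\kappa)r$ we get
$$|x-y|-\bigl(v(x)-v(y)\bigr)\ge G+3\kappa r.$$
As $r_0/2\le|x-y|\le3/2$, it follows that
$$\frac{(v(x)-v(y))_+^{p-1}}{|x-y|^p}\le Ce^{-2\kappa pr}e^{-2pG/3}.$$
If $\ell\ge-1/2$ and $\omega$ is the direction of $y-z^*$, then also $G\ge\delta(z^*+\frac12\omega)-\frac12$, because $\delta$ is $1$-Lipschitz. We use each of the two lower bounds for $G$ on half of the exponent. In polar coordinates about $z^*$ this gives
$$\int_Ne^{-2pG/3}\,dy\le\frac Cp\Theta_p(z^*)+Ce^{-cp}\le C\mu.$$
Since $r\to0$, we have $e^{-cp}\le\mu e^{-2\kappa pr}$ for large $p$. Altogether,
\begin{equation}\label{Btotal}
B'+B''\le C\mu e^{-2\kappa pr}.
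\end{equation}

\emph{Conclusion.} Suppose that $r\ge4/p$, and let $\omega=(x-z)/r$. Consider the points
$$y=z+s\omega+y',\qquad1/p\le s\le2/p,\quad y'\perp\omega,\quad|y'|\le p^{-3/2}.$$
They fill a set of measure $cp^{-1-3(n-1)/2}$. They satisfy $|y-z|\le s+p^{-2}$ and $|x-y|\le r-s+p^{-2}$, so that
$$\frac{v(y)-v(x)}{|x-y|}\ge b\Bigl(1-\frac1p\Bigr)\Bigl(1-\kappa r-\frac3p\Bigr).$$
Hence
$$A_pv\,(x)\ge c\,\mu\,\frac{(1-\kappa r)^p}{pr}\ge c\,\mu\,e^{-\frac32\kappa pr}.$$
Comparing this with \eqref{balanceineq} and \eqref{Btotal}, we see that $pr$ stays bounded. But then $v(x)^{p-1}\ge c$, and the same two inequalities give $\lambda_p\le C\mu$. This contradicts $\mu=o(\lambda_p)$.
\end{proof}

\begin{thm}\label{convexgood}
Let $\alpha=1$, and let $\Omega\subset\Rn$ be a bounded convex domain. Then, uniformly in $x$,
\begin{equation}\label{maximal}
\lim_{p\to\infty}u_p(x)=\frac{\delta(x)}{\delta(x)+\dist(x,\Gamma)}.
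\end{equation}
\end{thm}

\begin{proof}
It suffices to show that every subsequential limit $u$ is constant on $\Gamma$. The sets $\Gamma$ and $K_p$ are convex. Apply John's ellipsoid theorem to a set $K_p\cap B(x,p^{-1/2})$ of measure $\Pi_p$. This gives an ellipsoid $x_p+\mathcal E_p\subset K_p$, with $\mathcal E_p$ centred at the origin, such that
$$\mathcal E_p\subset\overline B(0,p^{-1/2}),\qquad|\mathcal E_p|\ge n^{-n}\Pi_p.$$
Along a further subsequence, $x_p\to x_\infty\in\Gamma$.

Fix $0<\theta<1$, and let $z\in\theta x_p+(1-\theta)\Gamma$. Then $z+\theta\mathcal E_p\subset K_p$. For $h\in\theta\mathcal E_p$ and $|\omega|=1$ we therefore have
$$\delta(z+\tfrac12\omega)\ge1-\tfrac1p-|\tfrac12\omega-h|\ge\tfrac12+h\cdot\omega-\tfrac2p.$$
Let $H(y)=\sup_{h\in\mathcal E_p}h\cdot y$. Then
$$\Theta_p(z)\le C\int_{\Sp^{n-1}}e^{-\theta pH(\omega)/3}d\omega\le C\int_{\Rn}e^{-\theta pH(y)/3}dy\le\frac{C(\theta)}{p^n\,\Pi_p}.$$
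By Lemma \ref{lower}, this is at most $Cp^{-3/2}\cdot p\lambda_p$. So Proposition \ref{rigid} applies to every segment in $\theta x_\infty+(1-\theta)\Gamma$, with $\xi_p=\theta(x_p-x_\infty)$. Thus $u$ is constant on that set. Let $\theta\to0$.
\end{proof}

\begin{thm}\label{codim}
Let $\alpha=1$.
\begin{itemize}
\item[(i)] In any bounded open set, every subsequential limit of $u_p$ is constant on each connected $C^2$ submanifold $M\subset\Gamma$ of codimension at most $4$. In particular, \eqref{maximal} holds if $\Gamma$ is the closure of such a manifold. It also holds if $n\le5$ and any two points of $\Gamma$ are joined in $\Gamma$ by a chain of finitely many regular $C^2$ arcs.
\item[(ii)] If $5\le k<n$, there is a bounded $C^\infty$ domain whose High Ridge is a closed ball of dimension $n-k$, and in which no subsequence of $u_p$ tends to the maximal solution.
\end{itemize}
\end{thm}

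\begin{proof}
(i) Let $m=\dim M\ge1$. Since $\Gamma$ has no interior, $m<n$. Let $z$ range over a compact part of $M$, and let $\omega_\tau$ be the projection of a unit vector $\omega$ onto $T_zM$. For a small fixed $\e>0$ there is a point $z'\in M$ with $|z'-z-\e\omega_\tau|\le C\e^2|\omega_\tau|^2$. Hence
$$\delta(z+\tfrac12\omega)\ge1-|z+\tfrac12\omega-z'|\ge\tfrac12+c|\omega_\tau|^2,$$
and so $\Theta_p(z)\le Cp^{-m/2}$. By Lemma \ref{lower}, $p\lambda_p\ge cp^{(5-n)/2}$. Since $n-m<5$, Proposition \ref{rigid} applies to short arcs in $M$, with $\xi_p=0$. For $n\le5$, every arc has codimension at most $4$.

(ii) Put $m=n-k$, and write $x=(t,y)\in\R^m\times\R^k$ and $y=(y_1,y')$. Fix $a$ with $Q(a)<4/3$, and let $T=\sqrt{1+2a}$. Let $\chi(t)\ge0$ be smooth, radial and convex, vanish exactly for $|t|\le T+3$, and satisfy $\chi\le(|t|-T-3)_+^2$. Let $\beta(t)\in[T^{-2},1]$ be smooth, with $\beta=T^{-2}$ for $|t|\le T$ and $\beta=1$ for $|t|\ge T+1$. The domain
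$$\Omega=\{y_1^2+\beta(t)|y'|^2+\chi(t)<1\}$$
is smooth. It contains the unit balls about the points of $\{|t|\le T+3,\ y=0\}$, and its sections are ellipsoids with least semi-axis $(1-\chi(t))^{1/2}$. So this set is its High Ridge. By \eqref{lensin}, $\Omega$ contains a copy of $L_a$, and Lemma \ref{lens} gives
$$p^{1+m/2}\lambda_p\le(1+o(1))\,\frac2n(2\pi)^{\frac{m+k-1}2}Q(a)\,p^{\frac{5-k}2}.$$

Let $z=(t_1,0)$ with $|t_1|=T+2$, and let $x=(t,v)$ be close to $z$. At least a third of the unit vectors $\omega\in\R^k$ satisfy $\omega\cdot v\ge|v|^2$. As in Lemma \ref{tight},
$$V_p(x)\ge\frac23|\Sp^{k-1}|\int_{|\tau|<\frac12}\int_1^\infty\frac{dr\,d\tau}{(|\tau|^2+r^2)^{p/2}}\sim\frac23|\Sp^{k-1}|(2\pi)^{\frac m2}p^{-1-\frac m2}.$$
For $k\ge6$ it follows at once that $z$ is passive. For $k=5$ the powers of $p$ agree, and we compare the constants. Since $|\Sp^4|=8\pi^2/3$ and $n\ge6$,
$$\frac2n(2\pi)^2Q(a)\le\frac{4\pi^2}3Q(a)<\frac{16\pi^2}9=\frac23|\Sp^4|.$$
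So $z$ is passive in this case too, and so are the nearby points of $\Gamma$. By Proposition \ref{select}, every subsequential limit satisfies $u(z)<1$, whereas the maximal solution equals $1$ at $z$.
\end{proof}

\begin{thebibliography}{KKM29}

\bibitem[BP16]{BP16} L. Brasco and E. Parini, \emph{The second eigenvalue of the fractional $p$-Laplacian}, Adv. Calc. Var. \textbf{9} (2016), 323--355.

\bibitem[BPS23]{BPS23} L. Brasco, F. Prinari and F. Sk, \emph{On Morrey's inequality in Sobolev-Slobodecki\u{\i} spaces}, arXiv:2309.06058.

\bibitem[CLM12]{CLM12} A. Chambolle, E. Lindgren and R. Monneau, \emph{A H\"older infinity Laplacian}, ESAIM Control Optim. Calc. Var. \textbf{18} (2012), 799--835.

\bibitem[CH10]{CH10} J.-R. Chazottes and M. Hochman, \emph{On the zero-temperature limit of Gibbs states}, Comm. Math. Phys. \textbf{297} (2010), 265--281.

\bibitem[CP24]{CP24} E. Cinti and F. Prinari, \emph{On fractional Hardy-type inequalities in general open sets}, arXiv:2407.06568.

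\bibitem[CR15]{CR15} D. Coronel and J. Rivera-Letelier, \emph{Sensitive dependence of Gibbs measures at low temperatures}, J. Stat. Phys. \textbf{160} (2015), 1658--1683.

\bibitem[ER07]{ER07} A. C. D. van Enter and W. M. Ruszel, \emph{Chaotic temperature dependence at zero temperature}, J. Stat. Phys. \textbf{127} (2007), 567--573.

\bibitem[FP14]{FP14} G. Franzina and G. Palatucci, \emph{Fractional $p$-eigenvalues}, Riv. Mat. Univ. Parma \textbf{5} (2014), 373--386.

\bibitem[HSY13]{HSY13} R. Hynd, C. K. Smart and Y. Yu, \emph{Nonuniqueness of infinity ground states}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 545--554.

\bibitem[JLM99]{JLM99} P. Juutinen, P. Lindqvist and J. J. Manfredi, \emph{The $\infty$-eigenvalue problem}, Arch. Ration. Mech. Anal. \textbf{148} (1999), 89--105.

\bibitem[KKM29]{KKM29} B. Knaster, C. Kuratowski and S. Mazurkiewicz, \emph{Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. \textbf{14} (1929), 132--137.

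\bibitem[LL14]{LL14} E. Lindgren and P. Lindqvist, \emph{Fractional eigenvalues}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 795--826. Statements are numbered as in arXiv:1203.4130.

\bibitem[NPV12]{NPV12} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem[SRS19]{SRS19} J. V. da Silva, J. D. Rossi and A. M. Salort, \emph{Maximal solutions for the $\infty$-eigenvalue problem}, Adv. Calc. Var. \textbf{12} (2019), 181--191.

\bibitem[Sim85]{Sim85} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. IV. The flea on the elephant}, J. Funct. Anal. \textbf{63} (1985), 123--136.

\bibitem[Ste70]{Ste70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
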